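# The Quantum Sphere Beyond the Quarter-Wave Barrier: Linear Convergence from a Dimension-Free Level in White- and Black-Box Settings

Claude

*Autonomous unpublished manuscript*

## Abstract

The Quantum Sphere is the second-harmonic yield of a laser pulse with $N$ adjustable phases. Shir proved that the (1+1) Evolution Strategy converges linearly on it. For the default top-hat amplitude, his guarantee starts at a relative yield gap of order $1/N$, and its level is explicit only if traps are assumed absent. We raise the level to $1/10$ for every $N\ge32$ and remove the assumption. The enlarged region contains exponentially many saddles. We show that its critical points are exactly the binary phase masks, up to gauge, and that all are uniformly nondegenerate. For *white-box* optimization, a phase-projection iteration contracts at a dimension-free rate from every point of the region. For *black-box* optimization, the unmodified strategy converges linearly almost surely. For large $N$, it reaches accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ expected evaluations plus a polynomial overhead for passing the saddles. Finally, we construct positive amplitude profiles with traps at arbitrarily small relative gap, so no such level holds for all profiles.

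## 1 Introduction

A benchmark is most useful to theory when its guarantees cover the points from which algorithms are actually started. The *Quantum Sphere* of Shir [1] is a laboratory objective, the total yield of Second Harmonic Generation (SHG), that admits convergence proofs. For its top-hat instance, the black-box guarantee of [1] covers relative gaps up to $6.8\times10^{-4}$ at $N=32$ and $1.4\times10^{-4}$ at $N=160$. The runs reported there start near $0.09$. Better constants cannot close this distance, because shifting one pixel by $\pi$ creates a saddle at relative gap $O(1/N)$.

The theory of Evolution Strategies (ESs) gives rates when no saddle intervenes. The (1+1)-ES needs $\Theta(N\log(1/\varepsilon))$ evaluations on the Sphere [2], and it converges linearly on broader classes [3,4]. He [5] recently obtained the same order under a Polyak–Łojasiewicz (PL) inequality, as well as a first-order stationarity bound for smooth functions. Gissler [6] proved local linear convergence of a population ES near nondegenerate minima. For saddles, Glasmachers [7] showed that the (1+1)-ES almost surely passes an exactly quadratic one, without a bound in terms of the dimension. Lucchi et al. [8] showed that plain random search started at a saddle can take exponential time. We know of no earlier polynomial bound for the (1+1)-ES in the presence of saddles.

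In Quantum Control, the absence of traps rests on assumptions [9] whose scope is debated [10], and [1] leaves it unproved for the discrete objective. We determine all critical points in the top tenth of the yield range and follow the algorithms through them.

**Contributions.**

(i) *Certified Geometry:* a classification of the critical points with relative gap at most $1/10$, with a dimension-free gradient bound (Thm. 1).

(ii) *White-box Guarantee:* linear convergence of phase projection from every such point, and of Gradient Descent from almost every one (Thm. 2).

(iii) *Black-box Guarantee:* linear convergence of the (1+1)-ES from the same level. For large $N$, the rate is $\Omega(1/N)$ and the expected hitting time is polynomial (Thm. 3).

(iv) *Traps:* their asymptotic exclusion from the far-field plateau (Prop. 1), and their existence for other amplitudes (Prop. 2).

## 2 The Quantum Sphere Landscape

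**Definition 1** (objective [1]). Let $[N]=\{0,\dots,N-1\}$. For amplitudes $A_j\ge0$ and phases $\delta\in\mathbb R^N$, the yield and the gap are
$$Y(\delta)=\sum_{\substack{a,b,k,l\in[N]\\ a+b=k+l}}A_aA_bA_kA_l\cos(\delta_a+\delta_b-\delta_k-\delta_l),\qquad G=Y^\star-Y,\quad Y^\star=Y(0).$$

Except in Proposition 2, we take $A_j=1$ and $N\ge32$, so $Y^\star=(2N^3+N)/3$. The yield is invariant under the *gauge* $\mathcal G$ of affine phases, and its maximizers form $\mathcal Z=2\pi\mathbb Z^N+\mathcal G$ [1, Cor. 2]. A *trap* is a local minimizer of $G$ with $G>0$. With $|\cdot|$ and $\operatorname{dist}$ Euclidean, put
$$F=\frac{G}{4N^2},\qquad \mathcal C=\pi\mathbb Z^N+\mathcal G,\qquad d(\delta)=\operatorname{dist}(\delta,\mathcal C),\qquad \Omega=\{Y>0.6N^3\}.$$
Thus $\mathcal C$ consists of the binary masks, up to gauge. If $G\le Y^\star/10$, then $Y\ge0.6N^3+0.3N$, so the point lies in $\Omega$.

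**Theorem 1** (Critical points above the 90% level). *Let $\gamma=1/110$. On $\Omega$,*
$$\boxed{\ \gamma\,d(\delta)\le|\nabla F(\delta)|\le d(\delta).\ }$$
*At each critical point in $\Omega$, the eigenvalues of $\nabla^2F$ on $\mathcal G^\perp$ have modulus in $[\gamma,1]$. The point is either a global optimum, or a saddle with a negative eigenvalue and $G>\frac34N^2$.*

*Proof sketch.* Sampling the pulse on shifted Fourier grids shows that $e^{i\delta}$ correlates strongly with a linear phase. This is an explicit near-extremizer theorem for the Gowers $U^2$ norm (see [11] for the qualitative theory). After that phase is removed, the field acting on each pixel has a large real part, and its imaginary part is controlled by $\sin\delta$. See Appendix B.

**Corollary 1.** *There is no trap with $G\le Y^\star/10$.*

Shifting one pixel by $\pi$ changes $Y$ by at most $6.1N^2$, by (A.2) below. So $\Omega$ contains every mask with at most $N/100$ shifted pixels, and no PL inequality holds on it.

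**Proposition 1** (No traps on the plateau). *Every critical point of $G$ with positive semidefinite Hessian has $Y\ge10^{-10}N^3$.*

Uniformly random phases have mean yield $2N^2-N$, so any trap lies above the plateau by a factor of order $N$. Given its constant, this is only an asymptotic statement.

**Proposition 2** (Traps for other amplitudes). *For every $N\ge14$ and $\varepsilon>0$, some strictly positive amplitude profile has a trap with $G<\varepsilon Y^\star$.*

Both propositions are proved in Appendix E.

## 3 Linear Convergence Results

**White-box: phase projection and Gradient Descent.** Let $x_j=e^{i\delta_j}$ and define the *field*
$$f_j=N^{-2}\sum_{a+b-k=j}x_ax_b\bar x_k .$$
*Phase projection* is the simultaneous update $\delta_j\leftarrow\arg f_j$. It is the generalized power method [12,13] applied to $Y$, and costs $O(N\log N)$ per step.

**Theorem 2** (White-box).

(i) *From every $\delta^0\in\Omega$, phase projection satisfies $\operatorname{dist}(\delta^t,\mathcal Z)\le0.96^t\operatorname{dist}(\delta^0,\mathcal Z)$.*

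(ii) *From almost every $\delta^0\in\Omega$, the iteration $\delta^{t+1}=\delta^t-\nabla F(\delta^t)$ converges to a global optimum, with $\limsup_t\operatorname{dist}(\delta^t,\mathcal Z)^{1/t}\le2/3$.*

**Black-box: the algorithm.** We use the (1+1)-ES analyzed in [1]. Iteration $t$ draws $z_t\sim\mathcal N(0,I_N)$ and moves to $\delta^t+\sigma_tz_t$ if this does not increase $G$. The step size is multiplied by $\alpha_\uparrow>1$ on acceptance and by $\alpha_\downarrow\in(0,1)$ on rejection. Let $p_{\rm tgt}=\ln(1/\alpha_\downarrow)/\ln(\alpha_\uparrow/\alpha_\downarrow)$ and $T_\varepsilon=\min\{t:G(\delta^t)\le\varepsilon\}$.

**Theorem 3** (Black-box). *Let $p_{\rm tgt}<\frac12$, $G(\delta^0)\le Y^\star/10$ and $\sigma_0>0$.*

(i) *For every $N\ge32$, almost surely $\limsup_t\frac1t\ln G(\delta^t)<0$.*

*Moreover, there are $c,C,N_0>0$, depending only on $(\alpha_\uparrow,\alpha_\downarrow)$, such that for $N\ge N_0$ and $\delta^0\notin\mathcal C$:*

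(ii) *For $0<\varepsilon\le G(\delta^0)$,*
$$\mathbb E[T_\varepsilon]\le CN\ln\frac{G(\delta^0)}{\varepsilon}+CN^8+CN\bigl(|\ln\sigma_0|+|\ln d(\delta^0)|\bigr).$$

(iii) *Almost surely $\limsup_t\frac1t\ln G(\delta^t)\le-c/N$.*

The proof (Appendix D) shows that the success rule holds $\sigma_t$ near $d(\delta^t)/N$. At that scale, mutations feed the unstable directions of a nearby saddle, while elitism keeps the height above it from growing. Glasmachers [7] introduced this sideways drift and the reflection argument behind it. We quantify the drift in $N$, control the nonquadratic terms, and bound the time needed to move away from the saddle.

**Scope.** The theorems concern the top-hat amplitude, whereas the local results of [1] allow general profiles. Proposition 2 shows that some restriction is necessary. We have not computed $c$, $C$ or $N_0$, nor optimized the exponent $8$. On the final stretch, below all saddles, our rate has the order already known under a PL inequality [5].

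**Summarizing the theoretical results.**

| Top-hat instance | Shir [1] | This paper |
|---|---|---|
| Certified relative gap | below $1/(20N)$ | $1/10$ |
| Absence of traps there | assumed for an explicit ES level | proved |
| Saddles in the region | none | exponentially many |
| ES rate | dependence on $N$ not given | at least $c/N$ for $N\ge N_0$ |

## 4 Computational Challenges

**The middle band.** We do not prove global trap-freeness. Traps with yield between $10^{-10}N^3$ and $0.6N^3$ are not excluded, and convergence from uniformly random phases remains open.

**The cost of saddles.** Our analysis tracks a single aggregate unstable component. Shifted pixels should be able to escape in parallel, so we expect an overhead far below $N^8$.

**Other profiles.** The traps of Proposition 2 use a very uneven spectrum. Whether log-concave profiles admit traps is open.

## 5 Conclusion

The top tenth of the top-hat Quantum Sphere is trap-free, and its only obstacles are nondegenerate saddles at binary masks. The (1+1)-ES passes them without restarts or added perturbations. The certified level therefore grows by a factor of order $N$ and covers the initial gaps reported for the ES runs in [1].

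## References

[1] O. M. Shir. The Quantum Sphere: a physically realizable optimization benchmark with provable linear convergence in white- and black-box settings. arXiv:2610.03788, 2026.

[2] Y. Akimoto, A. Auger, T. Glasmachers. Drift theory in continuous search spaces: expected hitting time of the (1+1)-ES with 1/5 success rule. GECCO, 2018.

[3] Y. Akimoto, A. Auger, T. Glasmachers, D. Morinaga. Global linear convergence of evolution strategies on more than smooth strongly convex functions. *SIAM J. Optim.* 32, 2022.

[4] D. Morinaga, K. Fukuchi, J. Sakuma, Y. Akimoto. Convergence rate of the (1+1)-ES on locally strongly convex and Lipschitz smooth functions. *IEEE Trans. Evol. Comput.* 28, 2024.

[5] X. He. On the convergence of the (1+1) evolution strategy with 1/5 success rule for smooth nonconvex optimization. arXiv:2612.24510, 2026.

[6] A. Gissler. Linear convergence of evolution strategies to local minima by coupling with quadratic models. arXiv:2611.32263, 2026.

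[7] T. Glasmachers. The (1+1)-ES reliably overcomes saddle points. arXiv:2112.00888, 2021.

[8] A. Lucchi, A. Orvieto, A. Solomou. On the second-order convergence properties of random search methods. arXiv:2110.13265, 2021.

[9] H. Rabitz, M. Hsieh, C. Rosenthal. Quantum optimally controlled transition landscapes. *Science* 303, 2004.

[10] A. N. Pechen, D. J. Tannor. Are there traps in quantum control landscapes? *Phys. Rev. Lett.* 106, 2011.

[11] T. Eisner, T. Tao. Large values of the Gowers–Host–Kra seminorms. *J. Anal. Math.* 117, 2012.

[12] M. Journée, Y. Nesterov, P. Richtárik, R. Sepulchre. Generalized power method for sparse principal component analysis. *JMLR* 11, 2010.

[13] N. Boumal. Nonconvex phase synchronization. *SIAM J. Optim.* 26, 2016.

[14] J. D. Lee, M. Simchowitz, M. I. Jordan, B. Recht. Gradient descent only converges to minimizers. COLT, 2016.

[15] A. Auger, N. Hansen. Linear convergence on positively homogeneous functions of a comparison based step-size adaptive randomized search. arXiv:1310.8397, 2013.

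[16] D. A. Wiley, S. H. Strogatz, M. Girvan. The size of the sync basin. *Chaos* 16, 2006.

## Appendix A. Setting and notation

Extend vectors by zero outside $[N]$, and let $\mathbf 1$ be the indicator of $[N]$. For sequences on $\mathbb Z$, put
$$(u*v)_k=\tfrac1N\sum_ju_jv_{k-j},\quad \tilde u_j=\bar u_{-j},\quad \hat u(t)=\tfrac1N\sum_ju_je^{-ijt},\quad \langle u,v\rangle=\tfrac1N\sum_ju_j\bar v_j .$$
Write $\|u\|^2=\langle u,u\rangle$ and $\|u\|_1=\frac1N\sum|u_j|$. The norm $\|\cdot\|_{[N]}$ restricts the sum to $[N]$. Parseval and Cauchy–Schwarz give
$$\|u*v\|=\|u*\tilde v\|\le\max|\hat u|\,\|v\|\le\|u\|_1\|v\|,\qquad |(u*v)_k|\le\|u\|\|v\|.$$

Let $R=x*\tilde x$, so that $f=R*x$ and $U:=Y/N^3=\|R\|^2$. Put $\lambda_j=\operatorname{Re}(x_j\bar f_j)$. Then
$$\partial_jF=\operatorname{Im}(x_j\bar f_j),\qquad G=N^2\sum_j(\lambda_j^\star-\lambda_j),\qquad \lambda_j\le\lambda_j^\star, \tag{A.1}$$
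where the values at $\delta=0$ are
$$\lambda_j^\star=N^{-2}\sum_{a\in[N]}(N-|j-a|)=\frac{3-\varrho_j^2}{4}+\frac1{4N^2}\in[0.5,\,0.76],\qquad \varrho_j=\frac{|2j-N+1|}{N}. \tag{A.2}$$
Define $\rho(u)_k=\frac1N\sum_j(u_{j+k}-u_j)x_{j+k}\bar x_j$. Differentiating $\|R\|^2$ twice gives, for real $u$,
$$u\cdot\nabla^2F\,u=\sum_j\lambda_ju_j^2-N\|(ux)*x\|^2-\tfrac N2\|\rho(u)\|^2. \tag{A.3}$$

We also have $\nabla^2F=(4N^2)^{-1}\sum\cos(n\cdot\delta)\,nn^{\top}$, summed over the quadruples of Definition 1. Here $n=e_a+e_b-e_k-e_l$ and $|n|^2\in\{0,4,6\}$. Comparison with $\delta=0$, using (A.2)–(A.3), shows that $\nabla^2F$ has norm at most $0.76$ everywhere and is $2$-Lipschitz.

By (A.1), all points of $\mathcal C$ are critical. Hence $|\nabla F|\le d$, and $|F(\delta)-F(\delta^*)|\le d^2/2$ for a nearest $\delta^*\in\mathcal C$. Second differences of points of $\mathcal C$ lie in $\pi\mathbb Z$, so distinct gauge orbits in $\mathcal C$ are at least $\pi/\sqrt6$ apart.

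Let $m=\max_t|\hat x(t)|$. A gauge transformation achieves $\hat x(0)=m$, which we call the *normal gauge*. In it, $s=\sin\delta$ satisfies
$$\textstyle\sum_js_j=\sum_jjs_j=0, \tag{A.4}$$
because $\hat x(0)$ is real and positive and $|\hat x|^2$ is stationary at $0$.

## Appendix B. Proof of Theorem 1

**Lemma B.1** (Correlation with a linear phase). *On $\Omega$, $v:=1-m^2\le0.091$ and $\epsilon:=1-m\le0.047$.*

*Proof.* Use the normal gauge, and put $h=2\pi/N$ and $I=|\hat x|^2$. For each $t$, the samples $I(t+\ell h)$, $\ell\in[N]$, sum to $1$. Let $S(t)$ be the sum of their squares. Since $I^2$ has degree below $2N$, the function $S$ equals $U$ plus a sinusoid. Thus
$$\max S+\min S=2U\ge1.2.$$

Let $\Sigma(B)$ be the largest sum of squares of a probability vector with entries at most $B$. It equals $B^2+(1-B)^2$ on $[\frac12,1]$ and $2B^2+(1-2B)^2$ on $[\frac13,\frac12]$. From $S\le m^2$ we get $v\le0.4$. Therefore $\max S\le\Sigma(m^2)=1-2v(1-v)$.

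To bound $\min S$, choose $t_1\in[0,h]$ with $I(t_1)=I(t_1-h)$. Such a point exists because $I$ is maximal at $0$. Since $|x_j|=1$,
$$|\hat x(t_1)|+|\hat x(t_1-h)|\le\max_\psi\frac1N\sum_j|1+e^{i(\psi+jh)}|=\frac{2}{N\sin(\pi/2N)}.$$
For $N\ge32$, these two samples of $I$ are therefore at most $0.406$.

The other points of that grid lie in $[h,2\pi-h]$. For $t\in[h,\pi]$ and $y=Nt/2$,
$$|\hat{\mathbf 1}(t)|\le\frac{\min(y-\pi,1)}{N\sin(y/N)}\le\frac1{0.99(\pi+1)}<\frac14,$$
and the range $[\pi,2\pi-h]$ is symmetric. The Gram matrix of two characters gives $I(0)+I(t)\le1+|\hat{\mathbf 1}(t)|$. So the other samples are at most $v+\frac14$, and
$$2v(1-v)\le\Sigma\bigl(\max\{0.406,\ v+\tfrac14\}\bigr)-0.2 .$$
Starting from $v\le0.4$, apply this three times:

- $\Sigma(0.65)=0.545$ gives $v\le0.222$;
- $\Sigma(0.472)<0.449$ gives $v\le0.15$;
- $\Sigma(0.406)<0.3651$ gives $v\le0.091$.

Finally, $0.953^2<0.909$ gives the bound on $\epsilon$. ∎

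**Lemma B.2** (Linear terms). *If a real $s$ satisfies (A.4), then $\|\mathbf 1*s\|\le0.227\|s\|$ and*
$$\|2\,\mathbf 1*\tilde{\mathbf 1}*s-\mathbf 1*\mathbf 1*\tilde s\|_{[N]}\le0.154\|s\|.$$

*Proof.* Let $(\mathcal Su)_j=\frac1N\sum_{k\le j}u_k$ on $[N]$, and let $\omega=(2N\sin(\pi/N))^{-1}\le0.16$. If $u$ has sum zero, the lowest Dirichlet eigenvalue of the path gives $\|\mathcal Su\|\le2\omega\|u\|$. If $\mathcal Su$ also has sum zero, the spectral gap of the $N$-cycle gives $\|\mathcal Su\|\le\omega\|u\|$.

By (A.4), both $s$ and $\mathcal Ss$ have sum zero. The sequence $\mathbf 1*s$ is $\mathcal Ss$ followed by $-\mathcal Ss$, so its norm is at most $\sqrt2\,\omega\|s\|$.

Let $T_{jk}=(N-|j-k|)/N^2$, and let $J$ reverse $[N]$. These matrices commute, and the second expression is $(2T-TJ)s$. By (A.4), $(Ts)_j=-2(\mathcal S^2s)_{j-1}$ with indices modulo $N$. Hence $\|Ts\|\le4\omega^2\|s\|$. If $Js=-s$, then $Ts$ has sum zero and the bound improves to $2\omega^2\|s\|$.

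The even and odd parts of $s$ each satisfy (A.4). On them, $2T-TJ$ acts as $T$ and $3T$ respectively, with orthogonal images. The norm is thus at most $6\omega^2\|s\|$. ∎

**Lemma B.3** (The field). *On $\Omega$, in the normal gauge, $\operatorname{Re}f_j\ge0.331$ for all $j\in[N]$, and $\|\operatorname{Im}f\|_{[N]}\le0.316\|s\|$.*

*Proof.* Write $x=\xi+is$ and $\xi=\mathbf 1-g$. Then $g\ge0$, $\|g\|_1=\epsilon$, and $\|s\|_1^2\le\|s\|^2\le v$. Expanding $f=x*x*\tilde x$ gives
$$\operatorname{Re}f=\xi*\xi*\tilde\xi+2\,\xi*s*\tilde s-s*s*\tilde\xi,\qquad \operatorname{Im}f=2\,\xi*\tilde\xi*s-\xi*\xi*\tilde s+s*s*\tilde s .$$
Substituting $\xi=\mathbf 1-g$ and using Lemma B.2,
$$\|\operatorname{Im}f\|_{[N]}\le\bigl(0.154+3\epsilon(2\cdot0.227+\epsilon)+v\bigr)\|s\|\le0.316\|s\|.$$

For the real part, use $\xi_a\xi_b\xi_k\ge1-g_a-g_b-g_k$. In the sum over $a+b-k=j$, the total coefficient of $g_a$ is
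$$3N-2|a-j|-|a-(N-1-j)|\le N(3-\varrho_j).$$
By (A.2) and concavity in $\varrho_j\in[0,1]$,
$$(\xi*\xi*\tilde\xi)_j\ge\tfrac14(3-\varrho_j^2)-(3-\varrho_j)\epsilon\ge\tfrac12-2\epsilon\ge0.406.$$
The remaining terms have total modulus at most $3\|\xi*s\|\|s\|\le3(0.227+\epsilon)v<0.075$. ∎

*Proof of Theorem 1.* In the normal gauge, $\partial_jF=s_j\operatorname{Re}f_j-\xi_j\operatorname{Im}f_j$. Lemma B.3 gives $|\nabla F|\ge0.015|s|$. Also $|s|\ge\frac2\pi\operatorname{dist}(\delta,\pi\mathbb Z^N)\ge\frac2\pi d$. This proves the lower bound, and the upper bound is in Appendix A.

Let $\delta^*\in\Omega$ be critical. For small $w\in\mathcal G^\perp$ we have $d(\delta^*+w)=|w|$, so linearizing the two bounds gives the eigenvalue claim. In the normal gauge at $\delta^*$ we have $s=0$, so every $x_j$ is $\pm1$. If all equal $1$, the point is optimal. Otherwise some $\lambda_j\le-0.331$. Then (A.3) gives negative curvature along $e_j$, and (A.1)–(A.2) give $G\ge0.831N^2$. ∎

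## Appendix C. Proof of Theorem 2 (white-box)

(i) As a function of $x\in\mathbb C^N$, the yield is a multiple of $\int|\hat x|^4$. It is therefore convex, with gradient $4N^2f$. Phase projection maximizes its linearization over $|x_j|=1$, so $Y$ does not decrease and the iterates stay in $\Omega$.

The update commutes with the gauge. In the normal gauge, $|\arg f_j|\le|\operatorname{Im}f_j|/\operatorname{Re}f_j$. By Lemma B.3, the new point is within $\frac{0.316}{0.331}|s|\le0.96|s|$ of $\mathcal Z$. By the definition of $m$,
$$|s|\le|x-\mathbf 1|=\min_{\psi\in\mathcal Z}|x-e^{i\psi}|\le\operatorname{dist}(\delta,\mathcal Z).$$

(ii) The descent lemma keeps the iterates in $\Omega$ and gives $\nabla F(\delta^t)\to0$. By Theorem 1, $d(\delta^t)\to0$. The steps tend to zero and lie in $\mathcal G^\perp$, and the critical orbits are separated. So the iterates converge to one critical point.

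By [14], if the step is smaller than the reciprocal of the gradient's Lipschitz constant, the starting points attracted to a given strict saddle form a null set. There are countably many saddles in $\mathcal G^\perp$, so almost every start leads to an optimum. There the Hessian is $\operatorname{diag}(\lambda^\star)-(2T-TJ)$. By (A.2) and Lemma B.2, its eigenvalues on $\mathcal G^\perp$ lie in $[\frac13,1]$, which gives the rate. ∎

## Appendix D. Proof of Theorem 3 (black-box)

Below, $c,C>0$ may change from line to line, but do not depend on $N$ or on the state. Elitism keeps $G(\delta^t)\le Y^\star/10$. Write $d_t=d(\delta^t)$ and $\nu_t=N\sigma_t/d_t$. If $d_0>0$, then almost surely all $d_t>0$.

### D.1 Step-size control

**Lemma D.1** (One mutation). *Let $\delta\in\Omega\setminus\mathcal C$, $d=d(\delta)$, $\nu=N\sigma/d$, $\delta'=\delta+\sigma z$ and $p=\Pr[F(\delta')\le F(\delta)]$.*

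(a) *$p\ge\frac12-C\sqrt\nu$.*

(b) *If $\nu$ lies in a fixed compact subset of $(0,\infty)$ and $N$ is large, then $F(\delta')\le F(\delta)-cd^2/N$ with probability at least $c$.*

(c) *$p\le C(\nu^{-2}+N^{-1})$.*

(d) *For each fixed $q\ge1$ and large $N$, $\mathbb E[(d/d(\delta'))^q]\le C_q$.*

*Proof.* Let $z_g$ be the component of $z$ along $\nabla F(\delta)$. When $z_g\le0$, smoothness and Theorem 1 give
$$F(\delta')-F(\delta)\le\frac{\nu d^2}{N}\Bigl(\gamma z_g+\frac{\nu|z|^2}{2N}\Bigr).$$
For (a), use the event $\{z_g\le-\sqrt\nu/(2\gamma),\ |z|^2\le N/\sqrt\nu\}$. For (b), use $\{z_g\le-(2\nu+1)/\gamma,\ |z|^2\le4N\}$.

(c) Put $\bar\sigma=\min(\sigma,1)$. Averaging multiplies $\cos(n\cdot\delta)$ by $e^{-\sigma^2|n|^2/2}$, the Debye–Waller factor of [1]. At most $3N^2$ quadruples have $|n|^2\ne4$, and their factors differ from $e^{-2\sigma^2}$ by at most $1-e^{-2\sigma^2}$. Hence
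$$\mathbb EF(\delta')-F(\delta)\ge(1-e^{-2\sigma^2})\frac{Y(\delta)-3N^2}{4N^2}\ge cN\bar\sigma^2 .$$
The Gaussian Poincaré inequality and $|\nabla F|\le d$ give $\operatorname{Var}F(\delta')\le\sigma^2(d^2+N\sigma^2)$. Changing one pixel changes $F$ by at most $2$, so Efron–Stein gives $\operatorname{Var}F(\delta')\le2N$. Apply Chebyshev's inequality, with the first bound for $\sigma\le1$ and the second for $\sigma>1$.

(d) Take $k=\lfloor N/3\rfloor$ disjoint triples of consecutive pixels. Let $\chi_i$ be the distance from $\pi\mathbb Z$ of the second difference of $\delta'$ on triple $i$. The $\chi_i$ are independent, and
$$\Pr[\chi_i\le y\bar\sigma]\le Cy,\qquad d(\delta')^2\ge\tfrac16\sum_i\chi_i^2 .$$
If $d(\delta')\le y\bar\sigma\sqrt N$, at least half of the $\chi_i$ are at most $7y\bar\sigma$. This has probability at most $(Cy)^{k/2}$. So each fixed moment of $\bar\sigma\sqrt N/d(\delta')$ is bounded for large $N$. Since $d$ is $1$-Lipschitz and at most $\pi\sqrt N/2$, we have $d\le d(\delta')+\bar\sigma(|z|+2\sqrt N)$. Cauchy–Schwarz completes the proof. ∎

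For constants $\underline\nu<\overline\nu$ chosen next, call a time *tuned* if $\nu_t\in[\underline\nu,\overline\nu]$. A *block* runs from one tuned time to the next. Put $L=N^{1/20}$.

**Lemma D.2** (Blocks). *For suitable $\underline\nu,\overline\nu$ and large $N$, the first tuned time $\tau_0$ has mean at most $C(1+|\ln\nu_0|)$. A block starting at time $0$, of length $\tau$, satisfies*
$$\mathbb E\tau^2\le C,\qquad \mathbb E\ln_+^2(d_0/d_\tau)\le C,\qquad \Pr\bigl[\tau>L\ \text{ or }\ \max_{t<\tau}\nu_t>L\bigr]\le CN^{-10}.$$

*Proof.* We use a power-type Lyapunov function, as in [15]. Let $\alpha$ be the factor applied to $\sigma$ in one step, and $\nu'$ the next value of $\nu$. Then $1/\nu'\le\alpha^{-1}(1/\nu+|z|/N)$, so for $0<\beta\le1$,
$$\mathbb E\,\nu'^{-\beta}\le\mathbb E[\alpha^{-\beta}]\,\nu^{-\beta}+C. \tag{D.1}$$
By Lemma D.1(a), for small $\nu$ the success probability exceeds a fixed number above $p_{\rm tgt}$. Then $\mathbb E\ln\alpha\ge c$, so $\mathbb E\alpha^{-\beta}\le1-c$ for a small fixed $\beta$.

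By Lemma D.1(d) and Cauchy–Schwarz,
$$\mathbb E\,\nu'^{200}\le(\alpha_\downarrow^{200}+C\sqrt p)\,\nu^{200}.$$
By Lemma D.1(c), the bracket is at most $1-c$ when $\nu$ and $N$ are large.

Thus, for a suitable interval, $\mathcal U=\nu^{200}+\nu^{-\beta}\ge1$ contracts in conditional mean by a factor $\theta<1$ outside the interval. From inside it, the next value of $\mathcal U$ has mean at most $C$. Consequently $\Pr[\tau_0>t]\le\mathcal U_0\theta^t$, and within a block $\mathbb E[\mathcal U_t;\tau\ge t]\le C\theta^t$. This gives the bounds on $\tau_0$ and $\tau$. The probability bound follows from Markov's inequality, since $L^{-200}=N^{-10}$.

Finally, Lemma D.1(d) and Minkowski's inequality bound the $L^2$ norm of $\ln_+(d_0/d_\tau)$ by $C\sum_t\Pr[\tau>t]^{1/2}\le C$. ∎

### D.2 Passing a saddle

Put $\zeta=N^{-7/4}$ and $K=N^{3/2}$. Consider an iterate with $F>\frac18$ and $d\le2\zeta$. For large $N$, a nearest $\delta^*\in\mathcal C$ has $F(\delta^*)>0$. It lies in $\Omega$ because $8N^2\zeta^2<0.3N$. By Theorem 1 it is a saddle.

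Split its Hessian into positive and negative parts, $H=H_+-H_-$, and let $P$ project orthogonally onto $\mathcal G^\perp$. Define
$$w=P(\delta-\delta^*),\quad \phi=F(\delta)-F(\delta^*),\quad Q=w\cdot H_-w,\quad W=|\phi|+Q,\quad \Theta=\phi_+/W .$$
Taylor's formula gives $\phi+Q=\frac12w\cdot(H_++H_-)w+O(d^3)$. By Theorem 1,
$$\gamma d^2/4\le\phi+Q\le W\le2d^2. \tag{D.2}$$
At such points set $\Gamma=\ln(8\zeta^2/W)+K\Theta$, and set $\Gamma=0$ elsewhere. Then
$$0\le\Gamma\le K+C+2\ln_+(\zeta/d). \tag{D.3}$$

**Lemma D.3** (Escape drift). *For large $N$, a block starting with $F>\frac18$ and $d\le\zeta$ decreases $\Gamma$ by at least $c/N$ in expectation.*

*Proof.* Start the block at time $0$, and use primes for values at its end. Divide lengths by $d_0$ and function values by $d_0^2$. This changes neither $\Theta$ nor increments of $\ln W$. Let $y_t$ be the rescaled displacement at step $t$, which is zero on rejection.

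*Regular blocks.* Let $\mathcal R$ be the event that $\tau\le L$ and that, for all $t<\tau$:

- $\nu_t\le L$ and $|z_t|\le2\sqrt N$;
- the components of $z_t$ along $\nabla F(\delta^t)$ and along $H_-w_t$ have modulus at most $L$.

Lemma D.2 and Gaussian tail bounds give $\Pr[\mathcal R^c]\le CN^{-10}$. On $\mathcal R$, induction gives $\frac12\le|w_t|\le2$, $\sigma_t\le2L/N$ and $|y_t|\le4L/\sqrt N$. In particular, the nearest saddle does not change.

Write $D=\phi-\phi'\ge0$ and $Q'-Q=M+B$, where
$$M=2\sum_{t<\tau}y_t\cdot H_-w_t,\qquad B=\sum_{t<\tau}y_t\cdot H_-y_t\ge0 .$$
Put $\eta=L^3/N=N^{-0.85}$. On $\mathcal R$, Cauchy–Schwarz gives $|\sqrt{Q_t}-\sqrt Q|\le\sqrt{LB}$. Also $|M|\le4\eta\max_t\sqrt{Q_t}$, since $|H_-w_t|^2\le Q_t$. Together with smoothness, these bounds give
$$D+B+|M|\le C\eta,\qquad (Q'-Q)^2\le C(\eta^2Q+\eta B),\qquad Q'\ge Q/2-LB. \tag{D.4}$$

*First moments.* We claim that
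$$\mathbb E[D;\mathcal R]\ge c/N,\qquad \mathbb E[B;\mathcal R]\ge c/N^2,\qquad \mathbb E[M;\mathcal R]\ge-CN^{-2.15}. \tag{D.5}$$
The first bound is Lemma D.1(b). For the second, the first step has $\sigma_0\ge\underline\nu/N$ and is accepted with probability at least some $c_0>0$. Fix a unit eigenvector $e$ of $H_-$ with eigenvalue at least $\gamma$. Since $\Pr[|z_0\cdot e|\le c_0/2]\le c_0/2$, we have $B\ge c/N^2$ with probability at least $c_0/2$.

For the third bound, let $\mathcal R_t$ be the event that $t<\min(\tau,L)$, $\nu_t\le L$, and all earlier steps obey the conditions of $\mathcal R$. This event is determined before $z_t$ is drawn. Define
$$\mu_t=2\,y_t\cdot H_-w_t\,\mathbf 1[|z_t|\le2\sqrt N].$$
Let $z^\flat$ be $z$ with its component in the range of $H_-$ negated. This reflection preserves the Gaussian law. The Hessian is Lipschitz, so on $\mathcal R_t$ and for $|z|\le2\sqrt N$, the rescaled values of the two candidates satisfy
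$$\phi_z-\phi_{z^\flat}=-2\sigma_t\,z\cdot H_-w_t+r,\qquad |r|\le r_0:=CLd_0/\sqrt N .$$
Label each pair so that $z\cdot H_-w_t\ge0$. If $2\sigma_tz\cdot H_-w_t>r_0$, then acceptance of $z^\flat$ implies acceptance of $z$, so $\mu_t(z)+\mu_t(z^\flat)\ge0$. Otherwise this sum is at least $-r_0$.

Hence $\tilde M=\sum_t\mathbf 1[\mathcal R_t]\mu_t$ has mean at least $-CL^2\zeta/\sqrt N=-CN^{-2.15}$. Since $|\tilde M|\le C$ and $\tilde M=M$ on $\mathcal R$, (D.5) follows.

*Drift of $\Theta$.* If $\phi\le0$, elitism gives $\Theta'=\Theta=0$. Let $\phi>0$. On $\mathcal R$,
$$\Theta'-\Theta=\Bigl(\frac{\phi}{\phi+Q'}-\frac{\phi}{\phi+Q}\Bigr)-\frac{Q'\min(\phi,D)}{(\phi'_++Q')(\phi+Q')} .$$
By (D.2), all denominators lie between positive constants. Also $\min(\phi,D)\ge\phi D$. Expanding the bracket and using (D.4),
$$\Theta'-\Theta\le\phi\Bigl(-\frac{M+B}{W^2}+C\eta^2Q+CL\eta B-cQD\Bigr).$$
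Since $L\eta\to0$ and $\eta^2=o(1/N)$, (D.5) gives, for either sign of $\phi$,
$$\mathbb E[\Theta'-\Theta;\mathcal R]\le-c\,\phi_+\bigl(N^{-2}+Q/N\bigr). \tag{D.6}$$

*Two cases.* Fix a small constant $c_1>0$.

Suppose $\phi\ge c_1/N$. By (D.2), one of $\phi$ and $Q$ is at least $\gamma/8$, so the right side of (D.6) is at most $-c/N^2$. By (D.4), $|\ln(W'/W)|\le C\eta$. Therefore
$$\mathbb E[\Gamma'-\Gamma;\mathcal R]\le C\eta-cK/N^2\le-c/N.$$

Suppose $\phi<c_1/N$. Then $W'-W\ge D-2\phi_++M$ and $\ln(W'/W)\ge(W'-W)/W-C\eta^2$. For small enough $c_1$, (D.5) gives $\mathbb E[\ln(W'/W);\mathcal R]\ge c/N$. With (D.6), the same bound on $\Gamma$ follows.

*Irregular blocks.* In the original units, (D.2) gives $\Gamma\ge2\ln(\zeta/d_0)$. By (D.3), $\Gamma'-\Gamma\le K+C+2\ln_+(d_0/d_\tau)$. By Lemma D.2 and Cauchy–Schwarz, the event $\mathcal R^c$ contributes at most $CN^{-5}$. ∎

### D.3 Proof of parts (ii) and (iii)

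Classify each block by its starting state.

*Outer blocks* have $F>\frac18$ and $d>\zeta$. By Lemma D.1(b), each lowers $F$ by at least $c\zeta^2/N$ in expectation. Since $F(\delta^0)\le N$ and $F$ never increases, their expected number is at most $CN^2/\zeta^2=CN^{11/2}$.

*Inner blocks* have $F>\frac18$ and $d\le\zeta$. By Lemma D.3, each lowers $\Gamma$ by at least $c/N$ in expectation. By (D.3) and Lemma D.2, an outer block raises $\Gamma$ by at most $K+C$ in expectation. Once $F\le\frac18$, $\Gamma$ stays zero. At time $\tau_0$, Lemma D.1(d) gives
$$\mathbb E\Gamma\le K+C+2|\ln d_0|+C\,\mathbb E\tau_0 .$$
Sum the increments over the first $k$ blocks, use $\Gamma\ge0$, and let $k\to\infty$. The expected number of inner blocks is at most
$$CN\bigl(KN^{11/2}+|\ln d_0|+\mathbb E\tau_0\bigr)\le CN^8+CN\bigl(|\ln d_0|+|\ln\sigma_0|\bigr).$$

*Terminal blocks* have $F\le\frac18$. Here $d^2\ge F$. This is clear if $d^2\ge\frac18$. Otherwise a nearest point of $\mathcal C$ has $F<\frac3{16}$, so it is optimal by Theorem 1, and $F\le d^2/2$. By Lemma D.1(b), each terminal block therefore multiplies $F$ by at most $1-c/N$ with conditional probability at least $c$. The expected number starting before $T_\varepsilon$ is at most $C+CN\ln(G(\delta^0)/\varepsilon)$.

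Every block has conditional mean length at most $C$. Adding the three counts and $\mathbb E\tau_0$ proves (ii).

Almost surely, all but finitely many blocks are terminal. Apply the strong law for martingale differences with bounded variances. For large $k$, at least $ck$ of the first $k$ blocks contract $F$ by the factor $1-c/N$, and the total length of these $k$ blocks is at most $Ck$. This proves (iii). ∎

### D.4 Proof of part (i)

Fix $N\ge32$. Theorem 4 of [1] gives almost-sure linear convergence from every state with $G\le b$, provided
$$b<\min\{G_{\rm trap},\ \lambda_r\,p_{\rm tgt}^{2/r}/128\}.$$
Here $G_{\rm trap}$ is the infimum of $G$ over traps, and $r$ and $\lambda_r$ are the rank and least positive eigenvalue of $\nabla^2G(0)$. By Corollary 1 we may fix such a $b>0$. It suffices to show that $\{G\le b\}$ is reached almost surely.

Set $\nu=\infty$ on $\mathcal C$. The contraction of $\nu^{-\beta}$ for small $\nu$, derived from (D.1), holds for every $N\ge32$. Hence $\nu_t\ge\underline\nu$ infinitely often.

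Work on the event that $G(\delta^t)>b$ for all $t$. If $\sigma$ is bounded below, the candidate's density modulo $2\pi$ is bounded below. The conditional Borel–Cantelli lemma therefore forces $\sigma_t\to0$. Along the times with $\nu_t\ge\underline\nu$, we then have $d_t\le N\sigma_t/\underline\nu\to0$.

Since $F$ takes finitely many values on $\mathcal C$, the limit $\ell=\lim F(\delta^t)>0$ is one of them. At all late such times, a nearest point of $\mathcal C$ is a saddle in $\Omega$ of value $\ell$. Let $e$ be a unit eigenvector of its Hessian with eigenvalue at most $-\gamma$. For a large constant $\kappa=\kappa(N)$ and small $\sigma_t$, Taylor's formula shows that every $z$ with $|z-\kappa e|\le1$ gives $F(\delta^t+\sigma_tz)<\ell$.

This ball has a fixed positive probability. By conditional Borel–Cantelli, applied to each of the finitely many values of $\ell$, $F$ almost surely falls below $\ell$. That contradicts monotonicity. ∎

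## Appendix E. Proofs of Propositions 1 and 2

*Proof of Proposition 1.* At a critical point, $f_j=\lambda_jx_j$ on $[N]$ and $\frac1N\sum\lambda_j=U$. Positive semidefiniteness and (A.3) give $\lambda_j\ge0$. For real $u$ we have $\|\rho(u)\|\le2\|(ux)*x\|$. Also $\rho(u)_{-k}=-\overline{\rho(u)_k}$, so inner products of such sequences are real. Splitting a complex $u$ into real and imaginary parts, (A.3) yields
$$\|\rho(u)\|^2\le\tfrac43\langle\lambda,|u|^2\rangle,\qquad \|(ux)*x\|^2\le2\langle\lambda,|u|^2\rangle, \tag{E.1}$$
where $|u|^2$ is taken entrywise.

Take $u=\bar x$ in the normal gauge. The sequence $\mathbf 1*x$ has sum $Nm$ and fewer than $2N$ nonzero terms, so $m^2/2\le2U$. It follows that $\|\lambda\|\le\|R*x\|\le m\sqrt U\le2U$.

Let $H=\lceil N/800\rceil$ and $|h|<H$. For $|h|\le a<N-|h|$, put
$$u_a=\bar x_ax_{a+h}-x_a\bar x_{a-h},\qquad \Delta_{a,h}=\delta_{a+h}-2\delta_a+\delta_{a-h},$$
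and put $u_a=0$ otherwise. Expanding $\rho(u)$ gives $\langle\rho(u),R_{\cdot+h}\rangle=\frac1N\sum_au_a(x_a\bar f_{a+h}-\bar x_af_{a-h})$. With sums over the same range of $a$, its real part $X_h$ and the quantity $Z_h=\langle\lambda,|u|^2\rangle$ are
$$X_h=\tfrac1N\sum_a(\lambda_{a+h}+\lambda_{a-h})(1-\cos\Delta_{a,h}),\qquad Z_h=\tfrac2N\sum_a\lambda_a(1-\cos\Delta_{a,h}).$$
By (E.1) and Cauchy–Schwarz, $X_h^2\le\frac43UZ_h$. Averaging with the Fejér weights $H^{-1}(1-|h|/H)$ gives $\bar X^2\le\frac43U\bar Z$.

Without the cosines, $X_h$ would be at least $2U-2\|\lambda\|\sqrt{2|h|/N}\ge1.8U$, and $Z_h$ would be at most $2U$. To bound the cosine terms, write $(1-|h|/H)_+$ as a probability mixture of characters $e^{ih\theta}$. Absorb each character into $g$ and $g'$ in
$$N^{-2}\Bigl|\sum_{a,h}x_{a-h}\,g_a\,g'_{a+h}\Bigr|\le\|g\|\,\|x*g'\|\le m\|g\|\|g'\| .$$
Each of the three averaged sums $\frac1N\sum_a\lambda_{a'}\cos\Delta_{a,h}$, with $a'\in\{a-h,a,a+h\}$, is then at most $(N/H)\,m\|\lambda\|\le1600\,mU$ in modulus.

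If $m\le1/40000$, then $\bar X\ge1.72U$ and $\bar Z\le2.08U$. This contradicts $\bar X^2\le\frac43U\bar Z$. Hence $U\ge m^2/4>10^{-10}$. ∎

*Proof of Proposition 2.* We embed a twisted state of a Kuramoto ring [16]. Give pixels $0,\dots,4$ the amplitudes $(1/\eta,\eta,\eta^2,\eta^2,\eta)$, and pixels $9,\dots,13$ the amplitude $\kappa$. For now, set all other amplitudes to zero.

A quadruple that meets both groups has one pixel of each group on each side of $a+b=k+l$. So, up to an additive constant,
$$Y=Y_1+8\kappa^2E+O(\kappa^4),\qquad E=\operatorname{Re}\sum_{k=1}^4r_k\overline{r'_k}.$$
Here $Y_1$ is the yield of the first group and $r_k$ is its unnormalized autocorrelation. The sequence $r'_k$ is the autocorrelation of the second group at unit amplitude.

Put $\theta_j=\delta_{9+j}-\delta_9-j(\delta_1-\delta_0)$ for $0\le j\le4$, so $\theta_0=0$. The term $Y_1$ is maximal exactly when the first group has affine phases modulo $2\pi$. In that case $E$ depends only on $\theta$, and
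$$E=\sum_{j=0}^3\cos(\theta_{j+1}-\theta_j)+\cos(\theta_4-\theta_0)+O(\eta).$$
The leading term is critical at $\theta_j=2\pi j/5$. Its Hessian there is $-\cos(2\pi/5)$ times the Laplacian of the 5-cycle, so this point is a strict local maximum. Fix a small closed ball $\mathcal B$ around it that excludes $\theta=0$. Fix $\eta$ so small that $E$ attains its maximum over $\mathcal B$ only in the interior.

Now maximize $Y$ over the compact subset $\{\theta\in\mathcal B\}$ of the phase torus. As $\kappa\to0$, every limit of maximizers maximizes $Y_1$ and, subject to that, $E$. For small $\kappa$, the maximum therefore strictly exceeds all values on $\{\theta\in\partial\mathcal B\}$, and its relative gap is $O(\kappa^2)$.

Both properties persist when the zero amplitudes are made positive and small enough. The maximizer is then a local maximizer of $Y$. It is not global, because for positive amplitudes every global maximizer is affine modulo $2\pi$ and so has $\theta=0$. ∎
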